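\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NRD}{\operatorname{NRD}}
\newcommand{\CL}{\operatorname{CL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}

\title{Separating Non-redundancy and Chain Length\\ over the Boolean Domain and at Every Rational Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brakensiek, Guruswami and Putterman recently showed that the chain length $\CL(R,n)$ of a relation $R$ can be asymptotically larger than its non-redundancy $\NRD(R,n)$. Their relation has arity $4$, a three-element domain, and a cubic chain. We give a \emph{Boolean} relation of arity $5$ with $\CL(R,n)=\Theta(n^3)$ and $\NRD(R,n)=o(n^3)$. We prove that $5$ is the least arity at which a Boolean relation can separate the two quantities at an integer exponent. Over larger domains we obtain a separation at every rational exponent $\beta>1$, so the two quantities can differ even when the non-redundancy is $O(n^{1+\epsilon})$.
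\end{abstract}

\section{Introduction}

Fix a relation $R\subseteq D^r$ on a finite domain $D$. An instance of the constraint satisfaction problem (CSP) defined by $R$ is a list of $r$-tuples of variables, called constraints. An assignment satisfies a constraint if it sends that tuple into $R$. Bessiere, Carbonnel and Katsirelos~\cite{BCK20} introduced two measures of how many logically independent constraints fit on $n$ variables. The \emph{non-redundancy} $\NRD(R,n)$ is the largest size of an instance in which no constraint follows from all the others. The \emph{chain length} $\CL(R,n)$ is the largest size of an ordered instance in which no constraint follows from the earlier ones. Thus $\NRD(R,n)\le\CL(R,n)$.

\paragraph{Where the two parameters appear.}
The number of partial membership queries needed to learn an instance lies between $\Omega(\NRD(R,n))$ and $O(\CL(R,n)\log n)$~\cite{BCK20}. Non-redundancy controls the size of sparsifiers of unweighted instances, and chain length plays the same role for weighted instances~\cite{BG25}. Non-redundancy also determines, up to a logarithmic factor, the space needed to decide satisfiability in a stream~\cite{SV26}.

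\subsection{Comparing Non-redundancy and Chain Length}

The usual way to bound non-redundancy is to represent $R$ by polynomials of low degree~\cite{CJP20,LW20}. This bounds chain length equally well, and for some years no relation was known on which the two parameters differ by more than a constant factor. The first one is due to Brakensiek, Guruswami and Putterman~\cite{BGP26b}. They found $R\subseteq D^4$ with $|D|=3$ such that
\begin{equation}\label{eq:known}
\CL(R,n)=\Omega(n^3)\qquad\text{and}\qquad \NRD(R,n)\le n^3/2^{\Omega(\log^* n)}.
\end{equation}
Their chain comes from the addition table of the integers. Their upper bound comes from the $(6,3)$ theorem of Ruzsa and Szemer\'edi~\cite{RS78}, in the quantitative form of Fox~\cite{Fox11}.

This example leaves the extent of the phenomenon open in two respects. The first is the domain. Boolean relations are the most closely studied, and their non-redundancy is known through arity $4$ with essentially one exception~\cite{CJP20,BGP26a}. The second is the growth rate. Every rational number $\beta\ge1$ is the exponent of some non-redundancy function~\cite{BGJLW25}, while \eqref{eq:known} concerns the exponent $3$.

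\subsection{Our Work}

We first obtain the bounds \eqref{eq:known} over the Boolean domain. Let
\begin{equation}\label{eq:def}
P=\{0101,\,1101,\,1001,\,1011,\,1010\},\qquad Q=P\cup\{0000\},\qquad
R_*=(Q\times\zo)\setminus\{00000\}.
\end{equation}

\begin{theorem}\label{thm:boolean}
The relation $R_*\subseteq\zo^5$ satisfies
\[
\CL(R_*,n)=\Theta(n^3)\qquad\text{and}\qquad n^{3-o(1)}\le\NRD(R_*,n)\le n^3/2^{\Omega(\log^* n)}.
\]
\end{theorem}

No Boolean relation of smaller arity behaves in this way, at the exponent $3$ or at any other integer exponent.

\begin{theorem}\label{thm:optimal}
Let $R$ be a Boolean relation of arity at most $4$, and let $k$ be a positive integer. If $\CL(R,n)=\Omega(n^k)$, then $\NRD(R,n)=\Omega(n^k)$. Moreover $\CL(R,n)=\Theta(\NRD(R,n))$, except possibly when $R$ is obtained from one of two explicit relations by permuting and negating coordinates.
\end{theorem}

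Theorem~\ref{thm:optimal} builds on the classification in~\cite{BGP26a}. The new part is a subcubic bound on the \emph{chain length} of the two relations that the polynomial method does not settle.

Next, over larger domains, we obtain a separation at every rational exponent above $1$.

\begin{theorem}\label{thm:exponents}
For every rational $\beta>1$ there is a relation $R_\beta$ on a finite domain with
\[
\CL(R_\beta,n)=\Omega(n^\beta)\qquad\text{and}\qquad n^{\beta-o(1)}\le\NRD(R_\beta,n)\le n^\beta/2^{\Omega(\log^* n)}.
\]
In particular, for every $\epsilon>0$ some relation has $\NRD(R,n)=O(n^{1+\epsilon})$ and $\CL(R,n)=\omega(\NRD(R,n))$.
\end{theorem}

These results concern where a separation occurs. The ratio we prove is of the same order as in \eqref{eq:known}, and we do not prove the conjecture of~\cite{BGP26b} that the ratio can be polynomial. Proposition~\ref{prop:lattice} shows that chains of the type used there and here cannot prove it.

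\paragraph{The Relation and an Overview of Techniques.}
Our chain is the one from~\cite{BGP26b}. Its constraints are indexed by pairs $(i,j)$ in lexicographic order. The assignment that violates $(i,j)$ compares the quantities $i'$, $j'$ and $i'+j'$ with $i$, $j$ and $i+j$. We record the first and third comparisons with one bit each, and the second with two bits $u$ and $v$.

The difficulty is in the upper bound. An arbitrary instance need not use the variables in positions $u$ and $v$ together. The pairs that it does use can form any bipartite graph, and the reduction to the $(6,3)$ theorem no longer applies. What remains is a bipartite graph in which every edge lies in an almost empty rectangle, with each side of the rectangle drawn from its own family of $n$ sets. We prove that such a graph has $o(n^2)$ edges (Lemma~\ref{lem:rectangle}), using Fox's entropy increment~\cite{Fox11} together with weak regularity~\cite{FK99}.

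The lemma needs each rectangle to be almost empty only among the \emph{earlier} edges. This is what lets it bound chain length in Theorem~\ref{thm:optimal}. A special case is the fact that ordered Ruzsa--Szemer\'edi graphs, introduced by Behnezhad and Ghafari~\cite{BG24}, cannot have linearly many matchings of linear size.

For Theorem~\ref{thm:exponents} we bundle several bits into one variable, as in~\cite{BGJLW25}. The bundles are chosen so that an instance of nearly maximum size must contain many large instances of our four-bit predicate.

\section{Preliminaries}

We write $[N]=\{0,1,\dots,N-1\}$.

\subsection{CSPs, $\NRD$ and $\CL$}

\begin{definition}
A sequence of constraints is a \emph{chain} for $R$ if each constraint $e$ has a \emph{witness}: an assignment $\varphi_e$ with $\varphi_e(e)\notin R$ and $\varphi_e(f)\in R$ for every earlier constraint $f$. An instance is \emph{non-redundant} if the witnesses can be chosen with $\varphi_e(f)\in R$ for every $f\ne e$. The largest sizes on $n$ variables are $\CL(R,n)$ and $\NRD(R,n)$.
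\end{definition}

Replacing each variable by $r$ copies, one for each coordinate, preserves both properties. In upper bounds we therefore assume that instances are $r$-partite with $n$ variables in each part. It also follows that permuting or negating the coordinates of a Boolean relation does not affect any of the asymptotic bounds below.

The next two facts are standard~\cite{BCK20,BG25,CJP20,LW20}. We include the short proofs because we need them for chains.

\begin{fact}\label{fact:split}
Let $R\subseteq R'$. In a chain for $R$, or in a non-redundant instance, at most $\CL(R',n)$ constraints $e$ have $\varphi_e(e)\notin R'$.
\end{fact}
\begin{proof}
These constraints form a chain for $R'$, with the same witnesses.
\end{proof}

\begin{fact}\label{fact:poly}
If $R\subseteq\zo^r$ is the common zero set of some polynomials of degree at most $d$ over $\Z/q\Z$, then $\CL(R,n)=O(n^d)$.
\end{fact}
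\begin{proof}
The polynomials of degree at most $d$ in the variables of the instance form an additive group of order $q^{O(n^d)}$. Consider the subgroup generated by the polynomials of the first $i$ constraints of a chain. The next witness is a zero of this whole subgroup, but not of some polynomial of the next constraint. So the subgroup at least doubles at each step.
\end{proof}

We use conditional non-redundancy~\cite{BCK20,BG25} only for the pair $P\subset Q$ in \eqref{eq:def}.

\begin{definition}
A $4$-partite instance is \emph{$(P\mid Q)$-non-redundant} if each constraint $e$ has an assignment $\varphi_e$ with $\varphi_e(e)=0000$ and $\varphi_e(f)\in P$ for every $f\ne e$.
\end{definition}

\subsection{Extremal Combinatorics}

\begin{fact}[Weak regularity~\cite{FK99}]\label{fact:FK}
Let $|X|=|Y|=n$, let $F\subseteq X\times Y$, and let $\delta>0$. Any partitions of $X$ and $Y$ into at most $M$ parts each have refinements, into at most $M2^{1/\delta^2}$ parts each, such that for all $A\subseteq X$ and $B\subseteq Y$,
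\[
\Bigl|\,|F\cap(A\times B)|-\sum_{S',T'}|F\cap(S'\times T')|\,\frac{|A\cap S'|}{|S'|}\,\frac{|B\cap T'|}{|T'|}\Bigr|\le\delta n^2 .
\]
The sum runs over the parts $S'\subseteq X$ and $T'\subseteq Y$ of the refinements.
\end{fact}

(Refining by a pair $A,B$ that violates the inequality raises the mean square density by more than $\delta^2$, so fewer than $1/\delta^2$ such steps occur.)

\begin{fact}[Finner's inequality~\cite{Fin92}]\label{fact:finner}
Let $\Omega_1,\dots,\Omega_k$ be finite sets. For $T$ in a family of subsets of $\{1,\dots,k\}$, let $F_T\ge0$ be a function on $\prod_{i\in T}\Omega_i$ and let $w_T>0$. If $\sum_{T\ni i}w_T=1$ for every $i$, then
\[
\sum_{t\in\Omega_1\times\dots\times\Omega_k}\ \prod_TF_T(t_T)^{w_T}\le\prod_T\Bigl(\sum_{s}F_T(s)\Bigr)^{w_T}.
\]
\end{fact}

We also use Pinsker's inequality: two distributions with Kullback--Leibler divergence $\Delta$, in natural logarithms, are within total variation distance $\sqrt{\Delta/2}$.

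\section{The Separating Boolean Predicate}

We call the four coordinates of $P$ and $Q$, in order, $x,u,v,y$. Every tuple of $P$ has the following three properties:
\begin{equation}\label{eq:rules}
x=0\ \Rightarrow\ u=y=1,\qquad\quad y=0\ \Rightarrow\ x=v=1,\qquad\quad (u,v)\ne(1,1).
\end{equation}

\subsection{Lower Bounding Chain Length}

For $i,j\in[N]$ let $e_{ij}=(x_i,u_j,v_j,y_{i+j})$. These $N^2$ constraints use fewer than $5N$ variables. Define an assignment $\varphi_{ij}$ by
\[
x_{i'}\mapsto\one[i'\ne i],\qquad u_{j'}\mapsto\one[j'<j],\qquad v_{j'}\mapsto\one[j'>j],\qquad y_{s}\mapsto\one[s<i+j].
\]

\begin{lemma}\label{lem:chain}
We have $\varphi_{ij}(e_{ij})=0000$. If $(i',j')$ precedes $(i,j)$ lexicographically, then $\varphi_{ij}(e_{i'j'})\in P$.
\end{lemma}
\begin{proof}
The first claim is immediate. If $i'=i$ and $j'<j$, the tuple is $0101$. If $i'<i$, the tuple is $1101$ when $j'<j$, it is $1001$ when $j'=j$, and it is $1011$ or $1010$ when $j'>j$.
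\end{proof}

\subsection{Upper Bounding Non-Redundancy}

The following lemma is the source of all our sub-polynomial savings.

\begin{lemma}[Rectangle lemma]\label{lem:rectangle}
There are absolute constants $C,c>0$ such that the following holds with $\rho(n)=C2^{-c\log^*n}$. Let $X,Y,U,V$ be sets of size $n$, and let $E\subseteq X\times Y$ be a linearly ordered set of edges. Suppose each edge $e$ has labels $u(e)\in U$ and $v(e)\in V$, where edges sharing an endpoint in $X$ have distinct $u$-labels and edges sharing an endpoint in $Y$ have distinct $v$-labels. Put
\[
A_u=\{x: u(x,y)=u\text{ for some }(x,y)\in E\},\qquad B_v=\{y: v(x,y)=v\text{ for some }(x,y)\in E\}.
\]
If for every $e\in E$ at most $2n$ edges preceding $e$ lie in $A_{u(e)}\times B_{v(e)}$, then $|E|\le\rho(n)n^2$.
\end{lemma}

\begin{proof}
Write $|E|=pn^2$ with $p>0$. Let $e=(x,y)$ be a uniformly random edge, with labels $u$ and $v$. By the hypothesis on labels, $x$ is uniform on $A_u$ given $u$, and $y$ is uniform on $B_v$ given $v$.

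\emph{The potential.} Let $\cP$ consist of a partition of $X$ and a partition of $Y$. Let $S\ni x$ and $T\ni y$ be the parts containing the endpoints of $e$, and call $S\times T$ the \emph{cell} of $e$. Define
\[
a=\frac{|A_u\cap S|}{|S|},\qquad b=\frac{|B_v\cap T|}{|T|},\qquad d=\frac{|E\cap(S\times T)|}{|S||T|},\qquad \Phi(\cP)=\E\ln(abd).
\]
Always $\Phi(\cP)\le0$. For the trivial partitions $\cP_0$ we have $d=p$. Since $\sum_u|A_u|=pn^2$ and $|U|=n$, convexity of $s\ln s$ gives $\E\ln a\ge\ln p$, and likewise for $b$. Hence $\Phi(\cP_0)\ge3\ln p$.

Let $\cP'$ refine $\cP$, and call its parts and cells \emph{fine}. We define three divergences.
\begin{itemize}
\item $\Delta_1(e)$ is the divergence of the fine part containing a uniform point of $A_u\cap S$ from the fine part containing a uniform point of $S$.
\item $\Delta_2(e)$ is defined in the same way from $B_v\cap T$ and $T$.
\item $\Delta_3(e)$ is the divergence of the fine cell containing a uniform edge of $E\cap(S\times T)$ from the fine cell containing a uniform pair of $S\times T$.
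\end{itemize}
Let $a',b',d'$ be the three densities for $\cP'$. Then $\E[\ln(a'/a)\mid u,S]=\Delta_1$, and similarly for the other two. So
\begin{equation}\label{eq:increment}
\Phi(\cP')-\Phi(\cP)=\E[\Delta_1+\Delta_2+\Delta_3]\ge0 .
\end{equation}

\emph{The partitions.} Set
\[
M_0=1,\qquad \delta_t=\frac{(p/50)^5}{32M_t^2},\qquad M_{t+1}=M_t2^{1/\delta_t^2}.
\]
Suppose $\cP_t$ has at most $M_t$ parts on each side. Let $F_t\subseteq E$ consist of the first half, rounded up, of the edges in each cell of $\cP_t$. Obtain $\cP_{t+1}$ by applying Fact~\ref{fact:FK} to $F_t$, $\cP_t$ and $\delta_t$. By the bounds on $\Phi$, some $t\le12000\ln(1/p)$ satisfies
\[
\Phi(\cP_{t+1})-\Phi(\cP_t)\le 1/4000.
\]
Fix this $t$, take $\cP=\cP_t$ and $\cP'=\cP_{t+1}$, and drop the index from $M_t$, $\delta_t$ and $F_t$. We claim that $n\le2/\delta$. Suppose instead that $n>2/\delta$. In particular $M^2\le pn/64$.

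\emph{A typical edge.} Consider the following conditions on $e$.
\begin{enumerate}
\item $e\notin F$. This fails with probability at most $\frac12+\frac{M^2}{2|E|}<0.51$.
\item $\Delta_1+\Delta_2+\Delta_3\le1/200$. By \eqref{eq:increment} and Markov's inequality, this fails with probability at most $0.05$.
\item $a,b,d\ge p/50$. The number of edges with $a<p/50$ is at most $\sum_{u,S}(p/50)|S|=|E|/50$. The same count applies to $b$ and to $d$. So this fails with probability at most $0.06$.
\item $|S|,|T|\ge pn/(50M)$. On each side the smaller parts contain at most $pn/50$ vertices in total, and these meet at most $|E|/50$ edges. So this fails with probability at most $0.04$.
\end{enumerate}
The failure probabilities sum to less than $1$. Fix an edge $e$ satisfying all four conditions.

\emph{Counting in its rectangle.} By Pinsker's inequality, the two distributions in each of $\Delta_1,\Delta_2,\Delta_3$ are within total variation distance $1/20$. Call a fine part $S'\subseteq S$ \emph{thin} if $|A_u\cap S'|<\frac a2|S'|$. Call a fine part $T'\subseteq T$ thin if $|B_v\cap T'|<\frac b2|T'|$.

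If the thin parts cover a fraction $\lambda$ of $S$, they cover at most a fraction $\lambda/2$ of $A_u\cap S$. Hence $\lambda\le1/10$, and the same holds in $T$. The fine cells with a thin side therefore cover at most $1/5$ of $S\times T$. They contain at most a fraction $1/5+1/20=1/4$ of its edges. Since $F$ contains at least half of the edges in $S\times T$, at least $d|S||T|/4$ edges of $F$ lie in fine cells of $S\times T$ with no thin side.

Fact~\ref{fact:FK}, with $A=A_u\cap S$ and $B=B_v\cap T$, now gives
\[
|F\cap(A\times B)|\ \ge\ \frac{ab}{4}\cdot\frac{d|S||T|}{4}-\delta n^2\ \ge\ \frac{(p/50)^5n^2}{16M^2}-\delta n^2\ =\ \delta n^2\ >\ 2n .
\]
All these edges lie in the cell of $e$ and belong to $F$, while $e\notin F$. So they precede $e$. This contradicts the hypothesis and proves the claim.

Finally, $s_t=1/\delta_t$ satisfies $s_0=O(p^{-5})$ and $s_{t+1}=s_t4^{s_t^2}\le2^{2^{s_t}}$. Thus $n\le2s_t$ gives
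\[
\log^*n\le2t+\log^*s_0+O(1)=O(1+\ln(1/p)),
\]
which is the stated bound on $p$.
\end{proof}

\begin{lemma}\label{lem:conditional}
A $(P\mid Q)$-non-redundant instance with at most $n$ variables in each part has at most $\min\{1,\rho(n)\}\,n^2$ constraints.
\end{lemma}
\begin{proof}
Write the constraints as $e=(x_e,u_e,v_e,y_e)$. If $f\ne e$ and $x_f=x_e$, then $\varphi_e(u_f)=\varphi_e(y_f)=1$ by \eqref{eq:rules}. So $u_f\ne u_e$ and $y_f\ne y_e$. Likewise, if $f\ne e$ and $y_f=y_e$, then $v_f\ne v_e$. We may therefore view $e$ as the edge $(x_e,y_e)$ with labels $u_e$ and $v_e$. These edges are distinct, and the labels are as required in Lemma~\ref{lem:rectangle}.

Fix a constraint $f$, and suppose $e$ lies in $A_{u_f}\times B_{v_f}$ with $u_e\ne u_f$ and $v_e\ne v_f$. Some constraint $g$ has $x_g=x_e$ and $u_g=u_f$. As $g\ne e$, we get $\varphi_e(u_f)=1$. Some constraint $h$ has $y_h=y_e$ and $v_h=v_f$. As $h\ne e$, we get $\varphi_e(v_f)=1$. But $f\ne e$, so $\varphi_e(f)\in P$, contradicting \eqref{eq:rules}.

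Hence every edge in $A_{u_f}\times B_{v_f}$ has label $u_f$ or label $v_f$, and there are at most $2n$ such edges. Apply Lemma~\ref{lem:rectangle} with any order.
\end{proof}

\subsection{Unconditional Separation}

The relation $R_*$ arises from $P$ and $Q$ by adding one variable, a device from~\cite{BGJLW25} that is also used in~\cite{BGP26a,BGP26b}. We prove all of Theorem~\ref{thm:boolean} here except for the lower bound on $\NRD$, which follows from Proposition~\ref{prop:lattice}.

\begin{proof}[Proof of Theorem~\ref{thm:boolean}]
For the chain, take the constraints $(e_{ij},t_k)$ with $i,j,k\in[N]$, ordered lexicographically by $(i,j,k)$. The witness for $(i,j,k)$ is $\varphi_{ij}$, extended by $t_{k'}\mapsto\one[k'\ne k]$. It gives its own constraint the tuple $00000$. By Lemma~\ref{lem:chain}, an earlier constraint receives either $00001$ or a tuple in $P\times\zo$. So $\CL(R_*,n)=\Omega(n^3)$.

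For the upper bounds, note that $Q$ is the common zero set over $\Z/2\Z$ of
\[
uv,\qquad u(1-y),\qquad (x-v)(1-y),\qquad v(1-x),\qquad (y-u)(1-x).
\]
Indeed, $y=0$ leaves only $0000$ and $1010$. Similarly $x=0$ leaves only $0000$ and $0101$. Finally $x=y=1$ leaves $1001$, $1101$ and $1011$. By Facts~\ref{fact:split} and~\ref{fact:poly}, all but $O(n^2)$ constraints of a chain or of a non-redundant instance receive $00000$ from their own witness.

Group these constraints by their fifth variable, obtaining at most $n$ groups. A witness from a group sets that variable to $0$. So any constraint of the group that it satisfies has its first four coordinates in $P$. In a chain, \eqref{eq:rules} then shows that the constraints of a group have distinct pairs $(x,y)$. Hence $\CL(R_*,n)=O(n^3)$. In a non-redundant instance each group is $(P\mid Q)$-non-redundant, and Lemma~\ref{lem:conditional} gives $\NRD(R_*,n)\le\rho(n)n^3+O(n^2)$.
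\end{proof}

\begin{remark}
The added variable has to be the least significant one in the order, because $\varphi_{ij}$ need not send later constraints into $Q$. The corresponding step of~\cite{BGP26b} makes it the most significant one. That step goes through with the order used here.
\end{remark}

\section{Boolean Predicates of Smaller Arity}

We use the following consequence of the classification of Brakensiek, Guruswami and Putterman. Their two exceptional relations are
\begin{align*}
R_{181}&=\{0000,0001,0010,0100,0111,1000,1011,1101,1111\},\\
R_{299}&=\{0000,0001,0010,0011,0100,0101,1000,1110,1111\}.
\end{align*}

\begin{fact}[\cite{BGP26a}]\label{fact:class}
Let $\emptyset\ne R\subsetneq\zo^4$. Up to permuting and negating coordinates, one of the following holds.
\begin{enumerate}
\item For some integer $k$, $\NRD(R,n)=\Omega(n^k)$ and $R$ is the zero set of a polynomial of degree at most $k$ over some $\Z/q\Z$.
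\item $R$ is $R_{181}$ or $R_{299}$, and $\NRD(R,n)=\Omega(n^2)$.
\end{enumerate}
\end{fact}

Both exceptions reduce to a single question about the equation $w=x\wedge y$.

\begin{lemma}\label{lem:and}
Consider a sequence of $m$ triples $(w,x,y)\in W\times X\times Y$, where the three disjoint sets of variables have size $n$. Suppose each triple has a Boolean assignment that sends it to $(1,0,0)$ and satisfies $w=x\wedge y$ on all earlier triples. Then $m\le2\sqrt{\rho(n)}\,n^2+2n$.
\end{lemma}
\begin{proof}
The assignment for $(w,x,y)$ gives the value $1$ to all variables of every earlier triple containing $w$. So the pairs $(x,y)$ that occur with a given $w$ form a matching.

Let $s=\lfloor m/(2n)\rfloor$, and assume $s\ge1$, since otherwise $m<2n$. Call a triple \emph{late} if at least $s$ earlier triples have the same $w$. At least $m-sn\ge m/2$ triples are late, so some $x^*\in X$ lies in at least $s$ late triples. Their first coordinates are distinct, and form a set $W^*$. For $w\in W^*$, let $f_w$ be the late triple containing $w$ and $x^*$. Let $M_w\subseteq X\times Y$ be the matching formed by the first $s$ triples containing $w$, and let $A_w\subseteq X$ and $B_w\subseteq Y$ be its sets of endpoints.

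Suppose $f_{w'}$ precedes $f_w$. We claim that no pair of $M_{w'}$ lies in $A_w\times B_w$. Let $\varphi$ be the assignment for $f_w$. It satisfies $f_{w'}$ and the triples that form $M_w$ and $M_{w'}$, since all of these precede $f_w$. As $\varphi(w)=1$, it equals $1$ on $A_w\cup B_w$. A pair of $M_{w'}$ in $A_w\times B_w$ would force $\varphi(w')=1$. Then $f_{w'}$ would force $\varphi(x^*)=1$, whereas $\varphi(x^*)=0$. This proves the claim.

In particular the matchings $M_w$ are disjoint. Let $E$ be their union, list the matchings in the order of the triples $f_w$, and give each edge of $M_w$ the labels $u=v=w$. The only edges in $A_w\times B_w$ that can precede an edge of $M_w$ belong to $M_w$ itself. Lemma~\ref{lem:rectangle} gives $s^2\le|E|\le\rho(n)n^2$. The bound follows from $m\le2n(s+1)$.
\end{proof}

\begin{lemma}\label{lem:exceptions}
Both $\CL(R_{181},n)$ and $\CL(R_{299},n)$ are at most $n^3/2^{\Omega(\log^*n)}$.
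\end{lemma}
\begin{proof}
Call the coordinates $z_1,\dots,z_4$. The relation $R_{299}\cup\{1001\}$ is the zero set of $z_1z_2+z_1z_3+z_2z_3$ modulo $3$. By Facts~\ref{fact:split} and~\ref{fact:poly}, all but $O(n^2)$ constraints of a chain for $R_{299}$ receive $1001$ from their own witness. Group these by their fourth variable. The tuples of $R_{299}$ with $z_4=1$ are exactly those with $z_1=z_2\wedge z_3$. So Lemma~\ref{lem:and} applies to each of the at most $n$ groups.

The relation $R_{181}\cup\{1110\}$ consists of the tuples whose weight is not $2$. This is the zero set of $\sum_{i<j}z_iz_j$ modulo $3$. So all but $O(n^2)$ constraints of a chain for $R_{181}$ receive $1110$. Group these by their first variable. The tuples of $R_{181}$ with $z_1=1$ are exactly those with $z_4=z_2\vee z_3$. After complementing the witnesses, Lemma~\ref{lem:and} applies to the triples $(z_4,z_2,z_3)$ of each group.
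\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Adding an unconstrained coordinate changes neither parameter, so assume the arity is $4$. If $R$ is empty or full, the two parameters are equal. In the first case of Fact~\ref{fact:class}, Fact~\ref{fact:poly} gives $\CL(R,n)=\Theta(\NRD(R,n))$. In the second case, Lemma~\ref{lem:exceptions} shows that $\CL(R,n)=\Omega(n^k)$ forces $k\le2$, and $\NRD(R,n)=\Omega(n^2)$.
\end{proof}

\section{Separation at Every Rational Exponent}

Write $\beta=(k+2)/q$ with integers $k\ge q\ge3$. This is possible after scaling the numerator and denominator of $\beta$. We use $k+4$ \emph{atoms}: four \emph{base} atoms $x,u,v,y$, and \emph{extra} atoms $1,\dots,k$. A \emph{window} is a set of atoms of one of three kinds:
\begin{itemize}
\item $q$ extra atoms;
\item one base atom and $q-1$ extra atoms;
\item all four base atoms and $q-2$ extra atoms.
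\end{itemize}
Our relations have one coordinate for each window $W$, and the domain is the union of the sets $\zo^W$. For a vector $\sigma\in Q\times\zo^k$, indexed by the atoms, let $\hat\sigma=(\sigma|_W)_W$. Define
\[
R'=\{\hat\sigma:\sigma\in Q\times\zo^k\},\qquad R_\beta=R'\setminus\{\hat0\}.
\]

\subsection{Lower Bounding Chain Length}

For $(i,j,t)\in[N]^{k+2}$, attach the four variables of $e_{ij}$ to the base atoms, and attach a variable $z_{\ell,t_\ell}$ to each extra atom $\ell$. Form a constraint whose variable in coordinate $W$ is the tuple of variables attached to the atoms of $W$. For each kind of window, this tuple is specified by $q$ linear forms in $(i,j,t)$. So we have $N^{k+2}$ constraints on $O(N^q)$ variables. Order them lexicographically by $(i,j,t)$.

As the witness for $(i,j,t)$, take $\varphi_{ij}$ together with $z_{\ell,s}\mapsto\one[s\ne t_\ell]$, applied to each tuple entry by entry. Its own constraint receives $\hat0$. An earlier constraint receives some $\hat\sigma$. By Lemma~\ref{lem:chain}, either the base part of $\sigma$ is in $P$, or the base part is $0000$ and the extra part is nonzero. In both cases $\hat\sigma\in R_\beta$. Hence $\CL(R_\beta,n)=\Omega(n^\beta)$.

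\subsection{Upper Bounding Non-Redundancy}

In a partite instance, a \emph{slot} is a pair $(z,\omega)$ where $z$ is a variable in the part of a window $W$ and $\omega\in W$. A constraint \emph{links} all slots of its variables that have the same atom.

\begin{lemma}\label{lem:linear}
$\CL(R',n)=O(n)$.
\end{lemma}
\begin{proof}
Membership in $R'$ consists of two types of conditions. The first type concerns one coordinate $W$: its value lies in $\zo^W$, with base part in $Q$ if $W$ contains all base atoms. The second type says that linked slots carry the same bit.

Suppose the witness of a constraint in a chain violates a condition of the first type on that constraint. Then the variable concerned occurs in no earlier constraint. Otherwise it violates a condition of the second type. Then the constraint links two slots that are not connected by the links of earlier constraints. Each of these events occurs $O(n)$ times.
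\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:exponents}]
Take a non-redundant instance for $R_\beta$. By Fact~\ref{fact:split} and Lemma~\ref{lem:linear}, after deleting $O(n)$ constraints we are left with a set $E$ in which $\varphi_e(e)=\hat0$ for all $e$. Call the connected components of the links of $E$ \emph{classes}. Each witness $\varphi_e$ sends all of $E$ into $R'$, so it is constant on every class.

A constraint $e\in E$ determines one class $c_\omega(e)$ for each atom $\omega$. These $k+4$ classes determine the tuple that any witness gives to $e$. So distinct constraints have distinct lists of classes. For each window $W$, the list $(c_\omega(e))_{\omega\in W}$ is determined by a single variable, and so takes at most $n$ values.

For a list $t=(t_1,\dots,t_k)$ of classes of the extra atoms, let $E_t$ be the set of constraints with these classes. Consider only lists with $E_t\ne\emptyset$. The witness of a constraint in $E_t$ is zero on $t_1,\dots,t_k$. Hence the quadruples of base classes in $E_t$ form a $(P\mid Q)$-non-redundant instance of size $|E_t|$.

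For $T\subseteq\{1,\dots,k\}$, define $F_T(t_T)$ from the constraints of $E$ whose classes on $T$ are $t_T$:
\begin{itemize}
\item if $|T|=q$, it is $1$ when such a constraint exists and $0$ otherwise;
\item if $|T|=q-1$, it is the number of classes of base atoms that occur in these constraints;
\item if $|T|=q-2$, it is the number of quadruples of base classes that occur in them.
\end{itemize}
The three kinds of window show that the values of each $F_T$ sum to at most $4n$. Let $g_j(t)$ be the geometric mean of $F_T(t_T)$ over the sets $T$ of size $j$. Let $s(t)$ be the minimum of $F_T(t_T)$ over the sets of size $q-1$. Then $g_q(t)=1$ and $s(t)\le g_{q-1}(t)$. By the definition of $F_T$ and by Lemma~\ref{lem:conditional},
\begin{equation}\label{eq:fibre}
|E_t|\le g_{q-2}(t),\qquad |E_t|\le\min\{1,\rho(s(t))\}\,s(t)^2 .
\end{equation}

First consider the lists with $s(t)<n^{1/(2q)}$. Fact~\ref{fact:finner}, with equal weights on the sets of size $q$, shows that there are $O(n^{k/q})$ lists in all. So these lists contribute $O(n^{(k+1)/q})=O(n^{\beta-1/q})$ constraints.

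For the remaining lists, put $\theta=\max\{0,2-\beta\}$. Note that $\theta<1$ because $\beta>1$. Let
\[
w_q=\beta-2+\theta,\qquad w_{q-1}=2(1-\theta),\qquad w_{q-2}=\theta .
\]
These numbers are nonnegative, their sum is $\beta$, and $\sum_jj\,w_j=q\beta-2=k$. Spreading $w_j$ evenly over the sets of size $j$ therefore gives each extra atom total weight $1$. Combining the two bounds in \eqref{eq:fibre} with exponents $\theta$ and $1-\theta$ gives
\[
|E_t|\le\rho\bigl(n^{1/(2q)}\bigr)^{1-\theta}\,g_q(t)^{w_q}\,g_{q-1}(t)^{w_{q-1}}\,g_{q-2}(t)^{w_{q-2}} .
\]
By Fact~\ref{fact:finner}, the sum of the right side over $t$ is at most $\rho(n^{1/(2q)})^{1-\theta}(4n)^\beta$. Since $\log^*(n^{1/(2q)})\ge\log^*n-O(1)$, this is $n^\beta/2^{\Omega(\log^*n)}$. The terms $O(n)$ and $O(n^{\beta-1/q})$ are smaller.
\end{proof}

\subsection{Lower Bounding Non-Redundancy}

It remains to prove the lower bounds on $\NRD$ in Theorems~\ref{thm:boolean} and~\ref{thm:exponents}. They follow from a general statement, which makes no assumption on the order of the chain or on its witnesses. The construction uses the balanced digit strings of Salem and Spencer~\cite{SS42}. Pratt~\cite{Pra25} uses a related product to remove the order from ordered Ruzsa--Szemer\'edi graphs.

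\begin{proposition}\label{prop:lattice}
Let $R$ have arity $r$, and let $L_1,\dots,L_r:\Z^d\to\Z^q$ be linear maps. Suppose that for every $N$ the $r$-partite constraints $(L_1a,\dots,L_ra)$, for $a\in[N]^d$, can be ordered to form a chain for $R$. Then $\NRD(R,n)\ge n^{d/q-o(1)}$.
\end{proposition}
\begin{proof}
Fix $\ell\ge2$, let $\Sigma=[\ell]^d$, and let $m$ be a multiple of $|\Sigma|$. Consider the words $w=(w_0,\dots,w_{m-1})\in\Sigma^m$ in which all letters occur equally often. There are at least $\ell^{dm}/(m+1)^{|\Sigma|}$ of them. Give $w$ the constraint whose $i$th variable is the word $(L_iw_0,\dots,L_iw_{m-1})$. This instance has at most $r(K\ell)^{qm}$ variables, where $K$ depends only on the maps $L_i$.

Send each variable $(z_0,\dots,z_{m-1})$ to $\sum_s\ell^sz_s$. This takes the constraint of $w$ to the constraint of $a(w)=\sum_s\ell^sw_s\in[\ell^m]^d$, and the map $w\mapsto a(w)$ is injective. Choose the word $w$ for which $a(w)$ comes last in the chain. Pulling back its witness gives an assignment that violates the constraint of $w$ and no other. Permuting the $m$ positions is a symmetry of our instance, and these symmetries act transitively on its constraints. So the instance is non-redundant.

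Consecutive admissible values of $m$ change the bound on the number of variables by a constant factor. Hence
\[
\liminf_{n\to\infty}\frac{\ln\NRD(R,n)}{\ln n}\ \ge\ \frac{d\ln\ell}{q\ln(K\ell)} .
\]
Now let $\ell\to\infty$.
\end{proof}

The chain for $R_*$ has this form with $d=3$ and $q=1$. The chain for $R_\beta$ has it with $d=k+2$ and the same $q$ as above. This completes the proofs of Theorems~\ref{thm:boolean} and~\ref{thm:exponents}.

\section{Conclusion}

Chain length can exceed non-redundancy over the Boolean domain, and over larger domains it can do so at every rational exponent above $1$. For Boolean relations and integer exponents, the least possible arity is exactly $5$.

We have not decided whether $R_{181}$ or $R_{299}$ separates the two parameters at some other growth rate. By Theorem~\ref{thm:optimal}, they are the only Boolean candidates of arity at most $4$. We also have not decided whether a ternary relation on a larger domain can separate them. Finally, Proposition~\ref{prop:lattice} shows that a polynomial separation cannot come from a chain formed by applying fixed linear maps to a full integer grid, whatever order and witnesses are used.

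\end{document}
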